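# Non-minimal M-semiflows, Devaney chaos, and multi-dimensional Li-Yorke chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(T,X)$ be a topological semiflow on a Polish space. We prove:

- Suppose that $(T,X)$ is non-minimal and topologically transitive with dense almost periodic points, and that $T$ is a group, $T$ is discrete, $T=\mathbb R_+$, or $X$ is compact. Then every nonempty open set contains a Cantor set $\Theta$ such that each continuous self-map of $\Theta$ is a uniform limit of transition maps. In particular, $(T,X)$ is multi-dimensional Li-Yorke chaotic.

Neither commutativity nor a periodic point is required. Dai and Tang asked whether Devaney chaos always implies multi-dimensional Li-Yorke chaos. We settle their question:

- The implication holds if $T$ is a group, $T$ is abelian, $T$ is discrete, or $X$ is compact.
- It fails in general. There is a Devaney chaotic semiflow on a locally compact Polish space in which no two distinct points are proximal.

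We also show that dense almost periodic points cannot be replaced by an ergodic measure of full support.

## 1. Introduction

A *topological semiflow* $(T,X)$ consists of a topological semigroup $T$, a space $X$, and a jointly continuous map $(t,x)\mapsto tx$ with $s(tx)=(st)x$. A neutral element, if there is one, acts as the identity. When $T$ is a topological group we speak of a *flow*. Throughout, $X$ is a Polish space with a complete metric $d$. Further terminology is collected in §1.4.

For a continuous map of a compact metric space, Huang and Ye [HY] proved that Devaney chaos implies Li-Yorke chaos. Stronger conclusions were obtained by Mai [M] and by Akin, Glasner, Huang, Shao and Ye [AGHSY]. Certain discrete abelian actions were treated in [WLF, Ar]. For general $T$, Dai and Tang introduced the following notion.

**Definition 1.1** ([DT, Definition 1.5]). $(T,X)$ is ***multi-dimensional Li-Yorke chaotic*** if, for each increasing sequence $\{F_n\}$ of compact subsets of $T$, there is an uncountable set $\Theta\subseteq X$ with the following property. For any distinct $x_1,\dots,x_k\in\Theta$ there are $s_n\in T\setminus F_n$, $t_n\in T$ and $p\in X$ such that
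$$s_n(x_1,\dots,x_k)\to(x_1,\dots,x_k)\quad\text{and}\quad t_n(x_1,\dots,x_k)\to(p,\dots,p).$$

### 1.1. Chaos of M-semiflows

An *M-semiflow* is a topologically transitive semiflow with dense almost periodic points. Non-minimal M-semiflows are known to be sensitive [GW, KM, DT]. For a single map they contain an infinite sensitive set, by Ye and Zhang [YZ]. Sensitivity alone does not yield Li-Yorke chaos. We shall produce sets of the following kind.

**Definition 1.2.** A Cantor set $\Theta\subseteq X$ is a ***self-Kronecker set*** if for every continuous $f\colon\Theta\to\Theta$ there are $t_n\in T$ with $t_n|_\Theta\to f$ uniformly.

This is a variant of the chaotic sets of Xiong and Yang [XY] and the Kronecker sets of Akin [Ak]. It is closely related to the weakly mixing sets of Blanchard and Huang [BH] (see [WZ] for group actions). One self-Kronecker set satisfies Definition 1.1 for all sequences $\{F_n\}$ at once (Lemma 2.1).

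Our main result is the following.

- *Let $(T,X)$ be a non-minimal M-semiflow. Suppose that $T$ is a group, $T$ is discrete, $T=\mathbb R_+$, or $X$ is compact. Then every nonempty open set contains a self-Kronecker set of points with dense orbits* (see Proposition 2.7 and Corollary 2.8).

To our knowledge, even the existence of an uncountable scrambled set is new here for a single map of a compact metric space. The criterion of [AGHSY, Theorem 3.1] needs a subsystem $Y$ with $X\times Y$ transitive, and the corresponding results of [DT] need a periodic point. Both arguments rely on commutativity. We work instead over the universal minimal flow, where every minimal set becomes the graph of a section.

### 1.2. Devaney chaos of semiflows

Following [DT], $(T,X)$ is *Devaney chaotic* if it is topologically transitive and non-minimal with dense periodic points. Dai and Tang proved that this implies multi-dimensional Li-Yorke chaos when $T$ is $\mathbb R_+$ or a discrete abelian group [DT, Propositions 2.17 and 2.21]. For abelian topological groups they obtained only an infinite set $\Theta$ [DT, Corollary 2.16]. Their Question 2.19 asks whether the implication holds for all semiflows on Polish spaces. We prove:

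- *A Devaney chaotic semiflow has a self-Kronecker set whenever $T$ is a group, $T$ is abelian, $T$ is discrete, or $X$ is compact* (see Corollary 2.9).

If all four conditions are dropped, the answer is negative.

**Example 1.3** (Devaney chaos without proximal pairs). Let $X=\mathbb Z_+\times\{0,1\}^{\mathbb Z_+}$, and let $S$ be the one-sided shift. For distinct points put $d((a,\omega),(b,\eta))=1$ if $a\ne b$. If $a=b$, let the distance be $2^{-m}$, where $m$ is the first index with $\omega_m\neq\eta_m$. Then $X$ is a locally compact Polish space.

Let $A=\{1,2,\dots,\infty\}$ be the one-point compactification of the positive integers. For $n\in A$ define
$$g_n(a,\omega)=\begin{cases}(0,S\omega)&\text{if }2a+\omega_0+1=n,\\ (2a+\omega_0+1,S\omega)&\text{otherwise.}\end{cases}$$
This is jointly continuous in $n$ and $(a,\omega)$. Hence the free semigroup $T=\bigsqcup_{\ell\ge1}A^\ell$, with the sum topology, acts jointly continuously by composition. It is countable, locally compact and metrizable.

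*No distinct points are proximal.* For fixed $n$, the first coordinate of $g_n(a,\omega)$ is an injective function of $(a,\omega_0)$. So $g_n$ sends two points to distance $1$ if their pairs $(a,\omega_0)$ differ, and doubles their distance otherwise. Thus $d(ty,tz)\ge d(y,z)$ for all $t,y,z$.

*The semiflow is Devaney chaotic.* Let $w_0$ be the empty word, and define binary words recursively by $w_{2a+i+1}=w_a i$ for $i=0,1$. By induction, $g_\infty^{|w_b|}(0,w_b\eta)=(b,\eta)$. For any nonempty word $u$ and any $a,b,\eta$, we claim that
$$t(a,uw_b\eta)=(b,\eta)\quad\text{for some }t\in A^{|u|+|w_b|}.\tag{1.1}$$
Indeed, apply $g_\infty^{|u|-1}$, then the generator which makes the first coordinate $0$, and then $g_\infty^{|w_b|}$.

By (1.1), the semiflow is topologically transitive. It is not minimal, because $\mathbb Z_+\times\{0^\infty\}$ is closed and invariant.

Finally, let $y=(b,(uw_b)^\infty)$ and $m=|uw_b|$. Such points are dense. Given $t\in T$, fewer than $m$ applications of $g_\infty$ take $ty$ to a point $(a,(uw_b)^\infty)$. By (1.1), an element of $A^m$ takes that point to $y$. So the stabilizer of $y$ is syndetic, as witnessed by the compact set $\bigcup_{\ell<2m}A^\ell$, and $y$ is periodic. $\square$

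### 1.3. Other hypotheses

In §3 we examine what remains without dense almost periodic points.

- *A non-minimal homeomorphism with an ergodic measure of full support may have no three pairwise proximal points* (see Example 3.1).
- *One periodic point and a dense orbit with empty interior give multi-dimensional Li-Yorke chaos for all abelian groups, but not for all abelian semigroups* (see Proposition 3.3 and Example 3.2).
- *Weak mixing gives multi-dimensional Li-Yorke chaos for all abelian semigroups, but not for all groups* (see Proposition 3.4 and Example 3.5).

### 1.4. Standing notation

We write $t^{-1}U=\{x: tx\in U\}$ and $N(x,U)=\{t\in T: tx\in U\}$.

- $(T,X)$ is ***topologically transitive*** if for all nonempty open $U,V$ there is $t$ with $U\cap t^{-1}V\ne\emptyset$. By Baire's theorem, some point then has a dense orbit. It is ***minimal*** if every orbit is dense, and ***weakly mixing*** if $(T,X\times X)$ is topologically transitive.
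- $B\subseteq T$ is ***syndetic*** if there is a compact $K\subseteq T$ with $Kt\cap B\ne\emptyset$ for all $t\in T$. It is ***finitely syndetic*** if $K$ can be taken finite.
- A point $y$ is ***(finitely) almost periodic*** if $N(y,U)$ is (finitely) syndetic for each neighborhood $U$ of $y$. It is ***periodic*** if its stabilizer is syndetic.
- Points $y,z$ are ***proximal*** if $\inf_t d(ty,tz)=0$.

## 2. Chaos of M-semiflows and of Devaney chaotic semiflows

In §2.1 we remove the topology of $T$ from the problem. The main argument is in §2.2, and the Cantor sets are constructed in §2.3.

### 2.1. The topology of the phase semigroup

**Lemma 2.1.** *Let $\Theta$ be a self-Kronecker set, $f\colon\Theta\to\Theta$ continuous, $F\subseteq T$ compact, and $\varepsilon>0$. Then some $t\in T\setminus F$ satisfies $\sup_{y\in\Theta}d(ty,f(y))<\varepsilon$. Consequently, $(T,X)$ is multi-dimensional Li-Yorke chaotic.*

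*Proof.* By joint continuity, $F|_\Theta=\{t|_\Theta:t\in F\}$ is compact in the uniform metric on $C(\Theta,X)$. Hence it is closed and equicontinuous.

Fix $y_0\in\Theta$ and $b\in\Theta$ with $0<d(b,f(y_0))<\varepsilon/4$. Choose points $y_j\to y_0$ and clopen sets $C_j\subseteq\Theta$ such that $y_j\in C_j$, $y_0\notin C_j$, and $d(f(y),f(y_0))<\varepsilon/4$ on $C_j$. Let $f_j$ equal $b$ on $C_j$ and $f$ elsewhere. Each $f_j$ is a continuous self-map of $\Theta$ within $\varepsilon/2$ of $f$.

Since $d(f_j(y_j),f_j(y_0))=d(b,f(y_0))$, the family $\{f_j\}$ is not equicontinuous. So some $f_j$ lies outside the closed set $F|_\Theta$. Any $t$ with $t|_\Theta$ sufficiently close to this $f_j$ has the required properties.

For the last assertion, take $f$ to be the identity, and then a constant. $\square$

**Lemma 2.2.** *An almost periodic point $y$ is finitely almost periodic in each of the following cases:*

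- (a) *$T$ is discrete;*
- (b) *$T$ is a topological group or $T=\mathbb R_+$;*
- (c) *$\overline{Ty}$ is compact;*
- (d) *$T$ is abelian and $y$ is periodic.*

*Proof.* Case (a) is trivial. Let $U$ be an open neighborhood of $y$.

(b) Choose neighborhoods $E$ of the neutral element and $V$ of $y$ with $EV\subseteq U$. Let the compact set $K$ witness that $N(y,V)$ is syndetic. There is a finite $F\subseteq T$ which meets $Ek$ for every $k\in K$. For a group, cover $K$ by finitely many sets $E^{-1}s$. For $\mathbb R_+$, take a sufficiently fine and long arithmetic progression. If $kty\in V$ and $s\in F\cap Ek$, then $sty\in U$. So $F$ witnesses that $N(y,U)$ is finitely syndetic.

(c) Choose a neighborhood $V$ of $y$ with $\overline V\subseteq U$, and let $K$ witness that $N(y,V)$ is syndetic. By compactness of $K$ and joint continuity, $Kz$ meets $\overline V$ for each $z\in\overline{Ty}$. Thus the open sets $k^{-1}U$, $k\in K$, cover $\overline{Ty}$. A finite subcover gives the claim.

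(d) Let $K$ witness that the stabilizer of $y$ is syndetic. Given $t\in T$, choose $s\in K$ with $sty=y$, and then $k\in K$ with $ksy=y$. Then $ty=tksy=ksty=ky$. Hence $Ty=Ky$ is compact, and (c) applies. $\square$

### 2.2. Sections and coherent families

In this subsection $T$ is regarded as a discrete semigroup, and we assume:

**(H)** *$(T,X)$ is non-minimal, some $x\in X$ has a dense orbit, and the finitely almost periodic points are dense.*

The action extends to an action by continuous maps on the Stone–Čech compactification $\widehat X=\beta X$.

We use the following standard facts [HS]. The compactification $\beta T$ is a semigroup. It acts on each compact Hausdorff $T$-space by $qy=q\text{-}\lim_t ty$. The map $q\mapsto qy$ is continuous, $qy\in\overline{Ty}$, and $(qr)y=q(ry)$. Fix a minimal left ideal $L$ of $\beta T$. It is a compact $T$-space under left multiplication, every $T$-orbit in it is dense, and it contains an idempotent $v$ with $qv=q$ for all $q\in L$.

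A ***section*** is a continuous map $\sigma\colon L\to\widehat X$ with $\sigma(tq)=t\sigma(q)$ for all $t,q$. Its graph $\Gamma_\sigma=\{(\sigma(q),q):q\in L\}$ is closed and invariant in $\widehat X\times L$. The next lemma is a form of the universality of $L$.

**Lemma 2.3.** *Every minimal subset $J$ of $\widehat X\times L$ is the graph of a section.*

*Proof.* Since $J$ projects onto $L$, it contains a point $(y,v)$. For each $q\in L$ it then contains $q(y,v)=(qy,q)$. So $J$ contains the graph of the section $q\mapsto qy$, and equals it by minimality. $\square$

By compactness and Zorn's lemma, there is a closed invariant set $Z\subseteq\widehat X\times L$ which is minimal among those projecting onto $\widehat X$. Passing to such a subsystem is a standard device; compare [AG]. Fix $Z$ and a point $z_0\in Z\cap(\{x\}\times L)$. Let $\Sigma$ be the set of sections whose graphs lie in $Z$.

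**Lemma 2.4.**

1. *$Tz_0$ is dense in $Z$.*
2. *For any nonempty relatively open sets $W_1,\dots,W_m\subseteq Z$, there is $\sigma\in\Sigma$ whose graph meets every $W_i$.*
3. *$\Sigma$ has at least two elements.*

*Proof.* (1) The closed invariant set $\overline{Tz_0}\subseteq Z$ projects onto $\widehat X$, so it equals $Z$.

(2) Let $y\in X$ be finitely almost periodic, and let $M$ be the closure of $Ty$ in $\widehat X$. For each closed neighborhood $U$ of $y$ in $\widehat X$, finitely many sets $t^{-1}U$ cover $Ty$, and hence cover $M$. Thus $y\in\overline{Tz}$ for every $z\in M$. So $M$ is a minimal set containing $y$.

The nonempty closed invariant set $Z\cap(M\times L)$ contains a minimal set. By Lemma 2.3 this is $\Gamma_\sigma$ for some $\sigma\in\Sigma$, and it projects onto $M$. By (H), the closure of $\bigcup_{\sigma\in\Sigma}\Gamma_\sigma$ therefore projects onto $\widehat X$. Being invariant, it equals $Z$.

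Now the set
$$W=\{z\in Z: Tz\cap W_i\neq\emptyset\text{ for }i=1,\dots,m\}$$
is open in $Z$, and it contains $z_0$ by (1). Hence it meets some $\Gamma_\sigma$ with $\sigma\in\Sigma$. Since $\Gamma_\sigma$ is invariant, it meets every $W_i$.

(3) If $\Sigma=\{\sigma\}$, then $Z=\Gamma_\sigma$ by the density just proved, and so $\widehat X=\sigma(L)$. Every orbit in $\widehat X$ is then dense, contradicting the non-minimality of $(T,X)$. $\square$

**Definition 2.5.** A finite family $(U_i)_{i\in I}$ of open subsets of $\widehat X$ is ***coherent*** if there are $q\in L$ and $\sigma_i\in\Sigma$ with $\sigma_i(q)\in U_i$ for all $i\in I$.

Part (2) of the next lemma is the key step. It says that coherent families behave like arbitrary families of nonempty open sets in a system that is weakly mixing of all orders.

**Lemma 2.6.**

1. *If $(U_i)_{i\in I}$ is coherent and $\varphi\colon I'\to I$ is any map of finite sets, then $(U_{\varphi(j)})_{j\in I'}$ is coherent. A constant family $(U,\dots,U)$, with $U$ nonempty and open, is coherent.*
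2. *If $(U_i)_{i\in I}$ and $(V_i)_{i\in I}$ are coherent, then $(U_i\cap t^{-1}V_i)_{i\in I}$ is coherent for some $t\in T$.*
3. *If $(U_i)_{i\in I}$ is coherent and $\varepsilon>0$, there is a coherent family $(U_i')_{i\in I}$ with $\overline{U_i'}\subseteq U_i$ and $\operatorname{diam}(U_i'\cap X)<\varepsilon$.*
4. *There is a coherent pair $(D_0,D_1)$ with $D_0\cap D_1=\emptyset$.*

*Proof.* (1) The first assertion is immediate. For the second, apply Lemma 2.4(2) to the nonempty set $Z\cap(U\times L)$.

(2) Let $I=\{1,\dots,k\}$. Choose $\sigma_i,\tau_i\in\Sigma$ such that the open sets
$$O_0=\bigcap_i\sigma_i^{-1}(U_i),\qquad P_0=\bigcap_i\tau_i^{-1}(V_i)$$
are nonempty. Suppose that nonempty open sets $O_{i-1}\subseteq O_0$ and $P_{i-1}\subseteq P_0$ have been chosen. The sets
$$Z\cap(U_i\times O_{i-1})\quad\text{and}\quad Z\cap(V_i\times P_{i-1})$$
are nonempty, because they meet $\Gamma_{\sigma_i}$ and $\Gamma_{\tau_i}$ respectively. By Lemma 2.4(2), the graph of a single $\rho_i\in\Sigma$ meets both. So the open sets
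$$O_i=O_{i-1}\cap\rho_i^{-1}(U_i),\qquad P_i=P_{i-1}\cap\rho_i^{-1}(V_i)$$
are nonempty.

After $k$ steps, take $q\in O_k$. Its orbit is dense in $L$, so $tq\in P_k$ for some $t\in T$. For every $i$ we then have $\rho_i(q)\in U_i$ and $t\rho_i(q)=\rho_i(tq)\in V_i$.

(3) Start with $O_0$ as above, and suppose that a nonempty open $O_{i-1}\subseteq O_0$ has been chosen. By Lemma 2.4(1), the nonempty set $Z\cap(U_i\times O_{i-1})$ contains a point $tz_0$. Its first coordinate $tx$ lies in $X$. Choose an open neighborhood $U_i'$ of $tx$ in $\widehat X$ with $\overline{U_i'}\subseteq U_i$ and $\operatorname{diam}(U_i'\cap X)<\varepsilon$.

The set $Z\cap(U_i'\times O_{i-1})$ is nonempty, so it meets the graph of some $\rho_i\in\Sigma$. Put $O_i=O_{i-1}\cap\rho_i^{-1}(U_i')$. Any $q\in O_k$ shows that $(U_i')$ is coherent.

(4) By Lemma 2.4(3), there are $\sigma,\tau\in\Sigma$ and $q\in L$ with $\sigma(q)\ne\tau(q)$. Take disjoint open neighborhoods of these two points. $\square$

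### 2.3. Self-Kronecker sets

We can now prove the main result, which holds for every semigroup $T$.

**Proposition 2.7.** *Let $(T,X)$ be a non-minimal, topologically transitive semiflow on a Polish space, with dense finitely almost periodic points. Then every nonempty open set $U\subseteq X$ contains a self-Kronecker set $\Theta$. Moreover, $\Theta$ can be chosen so that for every $p\in X$ there are $t_n\in T$ with $t_n|_\Theta\to p$ uniformly. In particular, every point of $\Theta$ has a dense orbit.*

*Proof.* Hypothesis (H) holds. Let $B_1,B_2,\dots$ be nonempty open subsets of $\widehat X$ whose traces on $X$ form a base of $X$. Let $U_\emptyset\subseteq\widehat X$ be open with $U_\emptyset\cap X=U$.

For $n\geq1$ we construct coherent families $(V_w)$ and $(U_w)$, indexed by $w\in\{0,1\}^n$, such that:

- (a) the sets $V_w$ are pairwise disjoint, $U_w\subseteq V_w$, and $\operatorname{diam}(V_w\cap X)<1/n$;
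- (b) $\overline{V_{ui}}\subseteq U_u$ for $u\in\{0,1\}^{n-1}$ and $i\in\{0,1\}$;
- (c) for every map $\varphi\colon\{0,1\}^n\to\{0,1\}^n$ there is $t\in T$ with $tU_w\subseteq V_{\varphi(w)}$ for all $w$;
- (d) there is $t\in T$ with $tU_w\subseteq B_n$ for all $w$.

Suppose that $(U_u)_{u\in\{0,1\}^{n-1}}$ is coherent with pairwise disjoint members. By Lemma 2.6(1) and (4), the families $(U_u)_{(u,i)}$ and $(D_i)_{(u,i)}$, both indexed by $\{0,1\}^{n-1}\times\{0,1\}$, are coherent. By Lemma 2.6(2), so is $(U_u\cap t^{-1}D_i)_{(u,i)}$ for some $t$. Its members are pairwise disjoint. Shrinking them by Lemma 2.6(3) gives the sets $V_{ui}$.

Initially put $U_w=V_w$. Go through the finitely many maps $\varphi$ in turn. Each family $(V_{\varphi(w)})_w$ is coherent, so Lemma 2.6(2) gives $t$ such that replacing every $U_w$ by $U_w\cap t^{-1}V_{\varphi(w)}$ preserves coherence. Finally, do the same with the constant family $(B_n)_w$. Later shrinking preserves earlier inclusions, so (a)–(d) hold.

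For $\omega\in\{0,1\}^{\mathbb N}$, the closures in $X$ of the sets $V_{\omega|n}\cap X$ are nonempty and decreasing, and their diameters tend to zero. By completeness they have a unique common point $\theta(\omega)$. By (b), this point lies in every $U_{\omega|n}$. By (a), the map $\theta$ is continuous and injective. Its image $\Theta\subseteq U$ is therefore a Cantor set. For each $n$ it is partitioned into the nonempty sets $\Theta_w=\Theta\cap U_w$, $w\in\{0,1\}^n$.

Let $f\colon\Theta\to\Theta$ be continuous. For $w\in\{0,1\}^n$, choose $y_w\in\Theta_w$ and define $\varphi(w)$ by $f(y_w)\in\Theta_{\varphi(w)}$. Let $t_n$ be given by (c). For $y\in\Theta_w$, both $t_ny$ and $f(y_w)$ lie in $V_{\varphi(w)}\cap X$. Hence
$$d(t_ny,f(y))\le \frac1n+\max_{w}\operatorname{diam}f(\Theta_w).$$
The right side tends to zero by uniform continuity. So $\Theta$ is a self-Kronecker set. The remaining assertions follow from (d). $\square$

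Combining Proposition 2.7 with Lemmas 2.1 and 2.2 gives the two results announced in the introduction.

**Corollary 2.8.** *Let $(T,X)$ be a non-minimal M-semiflow on a Polish space. Suppose that $T$ is a topological group, $T$ is discrete, $T=\mathbb R_+$, or $X$ is compact. Then the conclusion of Proposition 2.7 holds, and $(T,X)$ is multi-dimensional Li-Yorke chaotic.*

**Corollary 2.9.** *Let $(T,X)$ be a Devaney chaotic semiflow on a Polish space. Suppose that $T$ is a topological group, $T$ is abelian, $T$ is discrete, or $X$ is compact. Then the conclusion of Proposition 2.7 holds, and $(T,X)$ is multi-dimensional Li-Yorke chaotic.*

**Remark 2.10.** Non-minimality is necessary, as irrational rotations show. Nor can a dense chaotic set be expected. The product of a full shift with a cycle of length two is Devaney chaotic, and each of its scrambled sets lies in one of the two halves.

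Corollary 2.9 and Example 1.3 settle Question 2.19 of [DT]. For the larger class of M-semiflows, we leave one case undecided.

**Question 2.11.** Does Corollary 2.8 hold for every abelian topological semigroup when $X$ is not compact?

## 3. Chaos without dense almost periodic points

We consider three alternative hypotheses: an ergodic measure of full support, a single periodic point, and weak mixing.

We shall use Mycielski's theorem [My]: if $Y$ is a Polish space without isolated points and each $R_k\subseteq Y^k$ is residual, then some dense countable union of Cantor sets has all its $k$-tuples of distinct points in $R_k$, for every $k$.

### 3.1. Ergodic measures of full support

Transitivity and non-minimality alone do not imply Li-Yorke chaos [AGHSY, §3.2]. A rank-one construction shows that adding an ergodic measure of full support does not help.

**Example 3.1.** Put $r_n=2^{n+2}$, $h_0=1$ and $h_{n+1}=r_nh_n$. Let $G=\varprojlim\mathbb Z/h_n\mathbb Z$, and write its elements as $g=\sum_{n\ge0}g_nh_n$ with $0\le g_n<r_n$. The set
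$$C=\{g:1\le g_n\le r_n-2\text{ for all }n\}$$
has Haar measure $\prod_n(1-2/r_n)>0$.

On $G\times\{0,1\}^{\mathbb Z}$ let $R(g,\xi)=(g+1,S\xi)$, where $S$ is the shift. The image of Haar measure under
$$g\mapsto\big(g,(1_C(g+j))_{j\in\mathbb Z}\big)$$
is an ergodic $R$-invariant measure. Let $X$ be its support. Then $(X,R)$ is topologically transitive and contains points with $\xi\ne0$.

Define words by $w_0=1$ and $w_{n+1}=0^{h_n}w_n^{\,r_n-2}0^{h_n}$. Call $[j,j+h_n)\cap\mathbb Z$ an *$n$-interval of $g$* if $g+j\equiv0\pmod{h_n}$. On each $n$-interval, the sequence $(1_C(g+j))_j$ reads either $w_n$ or $0^{h_n}$. This is a closed condition, so it holds for every $(g,\xi)\in X$.

Suppose that $(g,\xi)\in X$ and $\xi_j=1$. The $n$-interval $I_n$ containing $j$ must carry $w_n$, for every $n$. Hence $I_n$ is neither the first nor the last $n$-interval in $I_{n+1}$, and the intervals $I_n$ increase to $\mathbb Z$. It follows that at most one nonzero $\xi$ lies over each $g$.

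Such a $\xi$ contains arbitrarily long blocks of zeros. So $X$ contains the proper closed invariant set $G\times\{0\}$ and is not minimal. Proximal points have the same first coordinate. Therefore no three distinct points of $X$ are pairwise proximal. $\square$

### 3.2. A single periodic point

For $T=\mathbb R_+$, Dai and Tang need only transitivity, one periodic point and a dense orbit with empty interior [DT, Proposition 2.17]. This does not extend to all abelian semigroups, even on compact spaces.

**Example 3.2.** Keep $X$ and $G$ from Example 3.1. Let $T=\mathbb Z\sqcup G$, with the sum topology, where the sum of $n\in\mathbb Z$ and $h\in G$ is $n+h\in G$. Let $n\in\mathbb Z$ act as $R^n$, and let $h\in G$ act by $(g,\xi)\mapsto(g+h,0)$. This is a topologically transitive semiflow with abelian phase semigroup.

The point $(0,0)$ is periodic, as witnessed by the compact set $G$. Every orbit is the union of a countable set and the nowhere dense set $G\times\{0\}$. Since $X$ has no isolated points, every orbit has empty interior. Proximal points still have the same first coordinate, so no three distinct points are pairwise proximal. $\square$

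For abelian groups, [DT, Proposition 2.14] gives an infinite chaotic set. It can in fact be taken uncountable.

**Proposition 3.3.** *Let $(T,X)$ be a flow with $T$ abelian. Suppose that it has a periodic point $p$ and a dense orbit $Tx$ with empty interior. Then it is multi-dimensional Li-Yorke chaotic.*

*Proof.* Let $H$ be the stabilizer of $p$, and put $Y=\overline{Hx}$. There is a compact $K$ with $T=KH$. The set $KY$ is closed and contains $Tx$, so $X=KY$.

We first show that $Y$ has no isolated points. Otherwise $x$ is isolated in $Y$, and $D=Y\setminus Hx$ is closed and $H$-invariant. The open set $X\setminus KD$ lies in $Tx$, so it is empty. Thus $ax\in D$ for some $a\in T$. It follows that $aY=\overline{Hax}\subseteq D\subseteq Y$, and hence $a^nY\subseteq D$ for all $n\ge1$.

The group $T/H$ is compact, so every neighborhood of the neutral element of $T$ meets $a^nH$ for some $n\ge1$. Any $c\in a^nH$ satisfies $cx\in D$. Therefore $x\in\overline D=D$, a contradiction.

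The rest follows the argument of [DT]. Given $\{F_n\}$, each compact set $F_nx$ has empty interior. So there are $s_n\notin F_n$ with $s_nx\to x$. There are also $t_n$ with $t_nx\to p$. By commutativity, these sequences satisfy Definition 1.1 for every tuple in $(Hx)^k$. The tuples in $Y^k$ admitting such sequences, with this $p$, thus form a dense $G_\delta$ set. Mycielski's theorem completes the proof. $\square$

### 3.3. Weakly mixing dynamics

Propositions 3.12 and 3.13 of [DT] concern weakly mixing actions of discrete semigroups, and the non-discrete case is left open there. The equicontinuity argument of Lemma 2.1 extends the second of them. The first does not extend.

**Proposition 3.4.** *Let $(T,X)$ be weakly mixing, with $T$ abelian and $X$ not a singleton. Then Definition 1.1 holds with one dense set $\Theta$ for all $\{F_n\}$.*

*Proof.* If $\{y\}$ were open, weak mixing would give $t$ with both $ty=y$ and $ty\ne y$. So $X$ has no isolated points. By Furstenberg's intersection lemma [DT, Lemma 3.2], every $(T,X^k)$ is topologically transitive. Mycielski's theorem gives a dense uncountable $\Theta$ whose $k$-tuples of distinct points have dense orbits in $X^k$, for all $k$. This provides the sequences $t_n$.

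Fix distinct $x_1,\dots,x_k\in\Theta$, a compact $F\subseteq T$, a point $b\neq x_1$, and $0<\varepsilon<d(b,x_1)/3$. Take $y_j\in\Theta\setminus\{x_1,\dots,x_k\}$ with $y_j\to x_1$. Choose $s_j\in T$ with $d(s_jx_i,x_i)<\varepsilon$ for all $i$ and $d(s_jy_j,b)<\varepsilon$. Then $d(s_jy_j,s_jx_1)>\varepsilon$. Since $F$ is equicontinuous at $x_1$, we have $s_j\notin F$ for large $j$. As $F$ and $\varepsilon$ were arbitrary, the required returns exist. $\square$

**Example 3.5.** The group of maps $y\mapsto ay+b$, $a\ne0$, acts transitively on pairs of distinct real numbers. So its action on $\mathbb R$ is weakly mixing. If $y\ne z$ and $s_n(y,z)\to(y,z)$, then $s_n$ tends to the identity. When $F_1$ is a compact neighborhood of the identity, Definition 1.1 therefore fails already for $k=2$. $\square$
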